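\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{question}[equation]{Question}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\renewcommand{\L}{\mathbb L}
\renewcommand{\P}{\mathbb P}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[L-equivalent abelian varieties]{L-equivalent abelian varieties need not be isomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using a relation between curves of genus one due to Shinder and Zhang, we construct non-isomorphic abelian varieties whose classes in the Grothendieck ring of varieties become equal after multiplication by the class of the affine line. They exist in every dimension $g\geq 2$ and over every field of characteristic zero. Over $\C$, the same can happen for an abelian surface and its dual, and for two Jacobians of dimension three.
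\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a field of characteristic zero, let $K_0(\on{Var}_k)$ be the Grothendieck ring of $k$-varieties, and let $\L$ be the class of the affine line. Following A. Kuznetsov and E. Shinder \cite{KS}, two varieties $X$ and $Y$ are called L-equivalent if $\L^n([X]-[Y])=0$ for some $n\geq 0$. This means that they have the same class in $K_0(\on{Var}_k)[\L^{-1}]$.

By a theorem of M. Larsen and V. Lunts \cite{LL}, smooth projective varieties with the same class in $K_0(\on{Var}_k)$ are stably birational. They therefore have isomorphic Albanese varieties, a fact which B. Poonen \cite{Poonen} used to show that $K_0(\on{Var}_k)$ is not a domain. In particular, an abelian variety is determined by its class. This argument says nothing once $\L$ is inverted, as it is in motivic integration, because the invariant of Larsen and Lunts vanishes on $\L$. In fact, L. Borisov \cite{Borisov} proved that $\L$ is a zero divisor. Non-isomorphic L-equivalent varieties are now known among Calabi--Yau threefolds, K3 surfaces, elliptic surfaces, and curves of genus one without rational points; see \cite{KS,IMOU,SZ} and the references therein.

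\begin{question}\label{question}
Are two L-equivalent abelian varieties over $k$ necessarily isomorphic?
\end{question}

The question was raised by J. Nicaise in \cite[\S 2.3]{Nicaise}. The results known to us all point towards an affirmative answer. T. Ekedahl \cite{Ekedahl} constructed integral cohomological invariants which survive the inversion of $\L$. A. Efimov \cite{Efimov} proved that an abelian variety $A$ with $\on{End}(A)=\Z$ is not L-equivalent to any other abelian variety. His results also imply that an L-equivalence class contains only finitely many complex abelian varieties. Efimov, and independently A. Ito, M. Miura, S. Okawa and K. Ueda \cite{IMOU}, showed that an abelian variety need not be L-equivalent to its dual.

In this paper we show that the assumption on $\on{End}(A)$ cannot be dropped, and that the number of abelian varieties in an L-equivalence class is unbounded.

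\begin{thm}\label{main}
For every $g\geq 2$, there exist $2^{g-1}$ abelian varieties of dimension $g$ over $\Q$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $A$ and $A'$ are any two of them, then $\L\cdot[A]=\L\cdot[A']$ in $K_0(\on{Var}_{\Q})$.
\item They are pairwise non-isomorphic over every field of characteristic zero.
\item Every complex abelian variety which is L-equivalent to them over $\C$ is isomorphic to one of them.
\end{enumerate}
\end{thm}

By the theorem of Larsen and Lunts, the factor $\L$ in (a) cannot be omitted.

\begin{cor}
Question \ref{question} has a negative answer over every field of characteristic zero.
\end{cor}

Our main geometric tool is a theorem of Shinder and Z. Zhang \cite{SZ}: a curve $C$ of genus one with a line bundle of degree five is L-equivalent to $\on{Pic}^2_C$; see Theorem \ref{quintic} below. They extended this relation to elliptic surfaces and applied it to K3 surfaces. We apply it to the fibers of $A\to A/E$, where $E$ is an elliptic curve in an abelian variety $A$. The resulting partner of $A$ is $A/E[2]$, and we choose $A$ so that the two are not isomorphic. Part (c) is proved by means of additive invariants of integral Hodge structures.

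The same construction shows that the answer remains negative for dual abelian varieties, and for principally polarized ones.

\begin{thm}\label{second}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item There exists a complex abelian surface $S$, not isomorphic to its dual $\widehat{S}$, such that $\L\cdot[S]=\L\cdot[\widehat{S}]$ in $K_0(\on{Var}_{\C})$.
\item There exist two smooth projective complex curves of genus three whose Jacobians $J$ and $J'$ satisfy $\L\cdot[J]=\L\cdot[J']$ in $K_0(\on{Var}_{\C})$, but are not isomorphic as varieties.
\end{enumerate}
\end{thm}

All our examples contain an elliptic curve. We do not know whether geometrically simple examples exist.

\section{The Grothendieck ring of varieties}\label{prelim}
Let $k$ be a field of characteristic zero. The group $K_0(\on{Var}_k)$ has one generator $[X]$ for each isomorphism class of $k$-schemes of finite type, and one relation $[X]=[Z]+[X\setminus Z]$ for each closed subscheme $Z\subseteq X$. The product of $k$-schemes makes it a ring. We will use the following standard criterion for equality.

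\begin{lemma}\label{fibers}
Let $S$ be a $k$-scheme of finite type, and let $X$ and $Y$ be $S$-schemes of finite type. Assume that $[X_s]=[Y_s]$ in $K_0(\on{Var}_{k(s)})$ for every point $s\in S$, closed or not. Then $[X]=[Y]$ in $K_0(\on{Var}_k)$.
\end{lemma}

\begin{proof}
By noetherian induction, we may suppose that $S$ is integral, and it suffices to find a dense open subset $U\subseteq S$ such that $[X_U]=[Y_U]$. The equality over the generic point of $S$ follows from finitely many isomorphisms and finitely many defining relations. By \cite[8.8.2, 8.10.5]{EGA}, the schemes, isomorphisms and closed immersions involved extend over some dense open subset $U$. Regarding these $U$-schemes as $k$-schemes, we get $[X_U]=[Y_U]$.
\end{proof}

Two special cases will be used without further mention. If $T$ is a $k$-variety and $X_s\cong T_{k(s)}$ for all $s$, then $[X]=[T]\cdot[S]$. If $X\to S$ is bijective on $\overline{k}$-points, then $[X]=[S]$, because in characteristic zero every reduced fiber of such a morphism is $\on{Spec}k(s)$.

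We now turn to invariants of L-equivalence. Let $\mc{H}$ be the additive category of torsion-free polarizable integral Hodge structures of weight $-1$. If $A$ is a complex abelian variety, then $H_1(A,\Z)$ is an object of $\mc{H}$. Let $\on{Ab}$ be the category of finitely generated abelian groups, and let $K_0(\on{Ab})$ be its Grothendieck group with respect to direct sums. By the structure theorem, two groups with the same class in $K_0(\on{Ab})$ are isomorphic.

The next statement is a form of the Hodge-theoretic obstruction of \cite{Efimov}. We express it through homomorphisms with values in $K_0(\on{Ab})$, following the method of \cite{Ekedahl} and \cite[Proposition 4.1]{Scavia}.

\begin{prop}\label{invariants}
Let $\Phi:\mc{H}\to\on{Ab}$ be an additive functor, and let $A$ and $B$ be L-equivalent complex abelian varieties. Then $\Phi(H_1(A,\Z))\cong\Phi(H_1(B,\Z))$.
\end{prop}

\begin{proof}
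For a smooth projective complex variety $X$ and an integer $j$, let $T_j(X)\in\mc{H}$ be the quotient of $H^{2j-1}(X,\Z(j))$ by its torsion subgroup. Let $\widetilde{X}$ be the blow-up of $X$ along a smooth subvariety $Z$ of codimension $r$, with exceptional divisor $D$. By \cite[Theorem 7.31, Lemma 7.32]{Voisin},
\[T_j(\widetilde{X})\cong T_j(X)\oplus\bigoplus_{h=1}^{r-1}T_{j-h}(Z),\qquad T_j(D)\cong\bigoplus_{h=0}^{r-1}T_{j-h}(Z).\]
By F. Bittner's theorem \cite[Theorem 3.1]{Bittner}, the group $K_0(\on{Var}_{\C})$ is generated by the classes of smooth projective varieties, subject to $[\emptyset]=0$ and to the relations $[\widetilde{X}]-[D]=[X]-[Z]$. Hence there are homomorphisms
\[\Phi_j:K_0(\on{Var}_{\C})\to K_0(\on{Ab})\]
such that $\Phi_j([X])=[\Phi(T_j(X))]$ when $X$ is smooth and projective.

Since $T_{j+1}(X\times\P^1)\cong T_{j+1}(X)\oplus T_j(X)$, we have $\Phi_{j+1}(\L x)=\Phi_j(x)$ for all $x$. It follows that $\Phi(T_j(A))\cong\Phi(T_j(B))$ for all $j$. Taking $j=1$ and the forgetful functor, we see that $A$ and $B$ have the same dimension $g$. To conclude, take $j=g$ and apply Poincar\'e duality.
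\end{proof}

\section{Curves of genus one and degree five}\label{curves}
In this section $F$ is a field of characteristic zero, $C$ is a smooth projective geometrically connected curve of genus one over $F$, and $M$ is a line bundle of degree five on $C$. We write $\on{Pic}^2_C$ for the component of degree two of the Picard scheme of $C$.

\begin{thm}[Shinder--Zhang, Lin--Shinder]\label{quintic}
We have $\L\cdot[C]=\L\cdot[\on{Pic}^2_C]$ in $K_0(\on{Var}_F)$.
\end{thm}

With $\L^4$ in place of $\L$, this was proved in \cite{SZ} by projective duality for $\on{Gr}(2,5)$. The factor $\L$ can be obtained from the birational map between a quadric threefold and $\P^3$ studied by H.-Y. Lin and Shinder in \cite{LS}. For the convenience of the reader we give a direct proof. It combines the computation of \cite{SZ} with a second one, which corresponds to the classical quadro-cubic Cremona transformation of $\P^4$.

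Let $V:=H^0(C,M)$, and embed $C$ in the space $\P(V^*)\cong\P^4$ of lines in $V^*$. For an effective divisor $D$ on $C_{\overline{F}}$, let $\gen{D}\subseteq\P(V^*)_{\overline{F}}$ be the linear subspace of forms vanishing on $H^0(M(-D))$. By Riemann--Roch, it has dimension $\deg D-1$ when $\deg D\leq 4$. Since $\gen{D}$ and $\gen{D'}$ span $\gen{\max(D,D')}$, a dimension count gives
\begin{equation}\label{secants}
\gen{D}\cap\gen{D'}=\gen{\min(D,D')}\qquad\text{if }\deg D\leq 2\text{ and }\deg D'\leq 2.
\end{equation}

The union of the $\gen{D}$ with $\deg D\leq 2$ has dimension at most three. As $F$ is infinite, there is a non-zero $e\in V^*$ whose class lies outside this union. By Serre duality, $e$ defines an extension
\[0\to\mc{O}_C\to\mc{E}\to M\to 0.\]
The bundle $\mc{E}_{\overline{F}}$ is stable. Indeed, a line subbundle of degree at least three would map isomorphically onto $M(-D)$ for some effective $D$ of degree at most two. Then $e$ would vanish in $\on{Ext}^1(M(-D),\mc{O})=H^0(M(-D))^*$, contrary to its choice. By stability, Serre duality and Riemann--Roch,
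\begin{equation}\label{sections}
\dim\on{Hom}(N,\mc{E}_{\overline{F}})=5-2\deg N
\end{equation}
for every line bundle $N$ on $C_{\overline{F}}$ of degree at most two. In particular, $W:=H^0(C,\mc{E})$ has dimension five and generates $\mc{E}$.

The isomorphism $\det\mc{E}\cong M$ gives an alternating map $\wedge:W\times W\to V$. For $\lambda\in V^*$, we define an alternating form on $W$ by $\omega_\lambda(s,t):=\lambda(s\wedge t)$. We let $\Gamma\subseteq\on{Gr}(2,W)$ be the closed subvariety of planes on which $\wedge$ vanishes identically.

If $s\in W_{\overline{F}}$ is non-zero, its divisor of zeros $D_s$ has degree at most two, and there is an exact sequence
\begin{equation}\label{wedge}
0\to\mc{O}(D_s)\to\mc{E}_{\overline{F}}\xrightarrow{s\wedge -}M(-D_s)\to 0.
\end{equation}

\begin{lemma}\label{ranks}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For $\lambda\in\P(V^*)(\overline{F})$, the form $\omega_\lambda$ has rank two if $\lambda\in C$, and rank four otherwise.
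\item A non-zero $s\in W_{\overline{F}}$ lies in at most one plane of $\Gamma(\overline{F})$. The space $s\wedge W_{\overline{F}}$ has dimension three if there is such a plane, and dimension four otherwise.
\item We have $[\Gamma]=[\on{Pic}^2_C]$ in $K_0(\on{Var}_F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\lambda$ is evaluation at a point $x$, then $\omega_\lambda$ is the pullback of the determinant along the surjection from $W_{\overline{F}}$ to the fiber of $\mc{E}$ at $x$. It therefore has rank two.

Conversely, suppose that $\omega_\lambda$ has rank less than four. Its kernel then has dimension at least three, so for every $x\in C(\overline{F})$ it contains a non-zero section $s$ vanishing at $x$. As $H^1(\mc{O}(D_s))=0$, sequence (\ref{wedge}) gives $s\wedge W_{\overline{F}}=H^0(M(-D_s))$, and so $\lambda\in\gen{D_s}$. Repeating this with a point $x'$ outside $D_s$, we find $s'$ such that $x'\in D_{s'}$ and $\lambda\in\gen{D_{s'}}$. The divisor $\min(D_s,D_{s'})$ has degree at most one, hence $\lambda\in C$ by (\ref{secants}).

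(b) By (\ref{wedge}), the kernel of $s\wedge-$ on $W_{\overline{F}}$ is $H^0(\mc{O}(D_s))$. If $\deg D_s\leq 1$, this kernel is a line, and no plane of $\Gamma$ contains $s$. If $\deg D_s=2$, it is a plane, and it is the only plane of $\Gamma$ containing $s$.

(c) Let $N$ be a line bundle of degree two on $C_{\overline{F}}$. By (\ref{sections}), there is a non-zero map $N\to\mc{E}_{\overline{F}}$, unique up to a scalar. The image $U_N$ of $H^0(N)$ is a point of $\Gamma$. It determines $N$, because $N$ is globally generated. By the proof of (b), every $\overline{F}$-point of $\Gamma$ is of this form. Thus $N\mapsto U_N$ is a bijection $\on{Pic}^2_C(\overline{F})\to\Gamma(\overline{F})$.

The graph of this bijection is the image in $\on{Pic}^2_C\times\Gamma$ of the closed subvariety
\[\{(D,U): U\cap H^0(\mc{E}(-D))\neq 0\}\subseteq\on{Sym}^2C\times\Gamma.\]
It is therefore a closed subvariety defined over $F$. Both of its projections are bijective on $\overline{F}$-points, which proves (c).
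\end{proof}

\begin{proof}[Proof of Theorem \ref{quintic}]
Consider the variety
\[X:=\{(s,\lambda)\in\P(W)\times\P(V^*): s\in\ker\omega_\lambda\}.\]
By Lemma \ref{ranks}(a), its fiber over $\lambda$ is $\P^2$ if $\lambda\in C$, and a point otherwise. By Lemma \ref{ranks}(b), its fiber over $s$ is $\P^1$ or a point. The locus where it is $\P^1$ is the bijective image of the projectivized tautological bundle over $\Gamma$, and so has class $(1+\L)[\Gamma]$. Therefore
\[[\P^4]+(\L+\L^2)[C]=[X]=[\P^4]+\L(1+\L)[\Gamma],\]
that is,
\begin{equation}\label{first-relation}
\L(1+\L)([C]-[\Gamma])=0.
\end{equation}

Next, consider
\[Y:=\{(U,\lambda)\in\on{Gr}(2,W)\times\P(V^*):\omega_\lambda|_U\neq 0\}.\]
Its fiber over $U$ is empty if $U\in\Gamma$, and is $\A^4$ otherwise. If $\omega_\lambda$ has rank two, the fiber over $\lambda$ is the space of complements to $\ker\omega_\lambda$, which is $\A^6$. If $\omega_\lambda$ has rank four, the fiber is an $\A^2$-bundle over the variety of non-Lagrangian planes in $W/\ker\omega_\lambda$, and the latter has class
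\[(1+\L+2\L^2+\L^3+\L^4)-(1+\L+\L^2+\L^3)=\L^2+\L^4.\]
Over any field, an alternating form on a five-dimensional space is determined up to isomorphism by its rank. We may thus compute $[Y]$ fiber by fiber:
\[\L^4([\on{Gr}(2,5)]-[\Gamma])=[Y]=(\L^4+\L^6)[\P^4]-\L^4[C].\]
Since $[\on{Gr}(2,5)]=(1+\L^2)[\P^4]$, we obtain
\begin{equation}\label{second-relation}
\L^4([C]-[\Gamma])=0.
\end{equation}
Finally, $\L=(1-\L+\L^2)\cdot\L(1+\L)-\L^4$. The theorem now follows from (\ref{first-relation}), (\ref{second-relation}) and Lemma \ref{ranks}(c).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{main-sec}

\begin{prop}\label{quotient}
Let $A$ be an abelian variety over a field $k$ of characteristic zero, and let $E\subseteq A$ be an abelian subvariety of dimension one. Assume that some line bundle on $A$ has degree five on $E$. Then
\[\L\cdot[A]=\L\cdot[A/E[2]]\]
in $K_0(\on{Var}_k)$.
\end{prop}

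\begin{proof}
We view $A$ and $A/E[2]$ as schemes over $A/E$. Let $s$ be a point of $A/E$, and let $C$ be the fiber of $A$ over $s$. Then $C$ is a torsor under $E_{k(s)}$. It carries a line bundle of degree five, because the degree of a line bundle is constant on the fibers of the smooth proper morphism $A\to A/E$.

The fiber of $A/E[2]$ over $s$ is $C/E[2]$. The morphism $C\to\on{Pic}^2_C$ given by $x\mapsto\mc{O}(2x)$ is defined over $k(s)$, and over an algebraic closure it becomes multiplication by $2$ on $E$. Hence it induces an isomorphism $C/E[2]\cong\on{Pic}^2_C$. By Theorem \ref{quintic}, the fibers of $A\times\A^1$ and $(A/E[2])\times\A^1$ over $s$ have the same class. We conclude by Lemma \ref{fibers}.
\end{proof}

\begin{lemma}\label{elliptic}
There is an infinite sequence of elliptic curves $E_1,E_2,\dots$ over $\Q$, without complex multiplication and pairwise non-isogenous over $\overline{\Q}$, such that each $E_i$ has a rational point $P_i$ of order five.
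\end{lemma}

\begin{proof}
For a prime number $p$, the point $(0,0)$ has order five on the curve in Tate normal form
\[y^2+(1-p)xy-py=x^3-px^2.\]
The $j$-invariant of this curve is
\[\frac{(p^4-12p^3+14p^2+12p+1)^3}{p^5(p^2-11p-1)},\]
which is not integral at $p$. Hence the curve has no complex multiplication, and does not have potentially good reduction at $p$. Given $E_1,\dots,E_{i-1}$, let $E_i$ be the curve attached to a prime at which all of them have good reduction. It is isogenous to none of them over $\overline{\Q}$, since potentially good reduction is invariant under isogeny.
\end{proof}

Fix $g\geq 2$. For $a=(a_1,\dots,a_g)\in(\F_5^\times)^g$, we define an abelian variety over $\Q$ by
\[A_a:=(E_1\times\dots\times E_g)/\gen{(a_1P_1,\dots,a_gP_g)}.\]
Because $g\geq 2$ and no $a_j$ is zero, each of the maps $E_i\to A_a$ is a closed embedding. We set $\overline{E}_i:=E_i/\gen{P_i}$.

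\begin{proof}[Proof of Theorem \ref{main}]
We show that the $A_a$ fall into $2^{g-1}$ isomorphism classes, and that these have the required properties.

(a) The $i$-th projection induces a homomorphism $A_a\to\overline{E}_i$, whose restriction to $E_i$ has degree five. The pullback of a line bundle of degree one on $\overline{E}_i$ thus has degree five on $E_i$. By Proposition \ref{quotient}, we get $\L\cdot[A_a]=\L\cdot[A_a/E_i[2]]$.

Multiplication by $2$ on the $i$-th factor of $E_1\times\dots\times E_g$ induces an isomorphism $A_a/E_i[2]\cong A_b$, where $b$ is obtained from $a$ by doubling $a_i$. As $2$ generates $\F_5^\times$, the class $\L\cdot[A_a]$ does not depend on $a$.

(b) Let $k$ be a field of characteristic zero, and let $f:(A_a)_k\to(A_b)_k$ be an isomorphism of varieties. After a translation, $f$ is a group homomorphism. The only elliptic subgroup of $(A_b)_k$ isogenous to $(E_i)_k$ is $(E_i)_k$ itself. Hence $f$ restricts to an automorphism of $(E_i)_k$, which must be a sign $\epsilon_i=\pm1$. The automorphism $(\epsilon_1,\dots,\epsilon_g)$ of the product then carries the subgroup defining $A_a$ to the subgroup defining $A_b$. This means that there is $c\in\F_5^\times$ such that
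\begin{equation}\label{orbit}
b_i=c\,\epsilon_i a_i\qquad\text{for all } i.
\end{equation}
Conversely, (\ref{orbit}) implies that $A_a\cong A_b$ over $\Q$. Thus, over every $k$, the isomorphism classes of the $A_a$ correspond to the elements of the quotient of $(\F_5^\times/\{\pm1\})^g$ by the diagonal subgroup. There are $2^{g-1}$ of them.

(c) We now work over $\C$. Let $\Lambda_i:=H_1(E_i,\Z)$ and $\overline{\Lambda}_i:=H_1(\overline{E}_i,\Z)$. For every $H\in\mc{H}$, the rational Hodge structure $H\otimes\Q$ is semisimple. Let $H^{(i)}$ be the intersection of $H$ with the isotypic component of type $\Lambda_i\otimes\Q$, and let $\overline{H}^{(i)}$ be the projection of $H$ to that component. Both are objects of $\mc{H}$, and both are additive functors of $H$. So are the abelian groups
\begin{gather*}
H/\textstyle\bigoplus_{i=1}^g H^{(i)},\qquad \overline{H}^{(i)}/H^{(i)},\\
\Theta_i(H):=\on{Coker}\bigl(\on{Hom}_{\mc{H}}(\Lambda_i,H^{(i)})\otimes\Lambda_i\to H^{(i)}\bigr),\\
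\overline{\Theta}_i(H):=\on{Coker}\bigl(\on{Hom}_{\mc{H}}(\overline{\Lambda}_i,\overline{H}^{(i)})\otimes\overline{\Lambda}_i\to\overline{H}^{(i)}\bigr).
\end{gather*}
When $H=H_1(A_a,\Z)$, we have $H^{(i)}=\Lambda_i$ and $\overline{H}^{(i)}=\overline{\Lambda}_i$. Therefore
\begin{equation}\label{values}
\begin{gathered}
H^{(i)}\cong\Z^2,\qquad H/\textstyle\bigoplus_{i=1}^g H^{(i)}\cong\Z/5\Z,\qquad\overline{H}^{(i)}/H^{(i)}\cong\Z/5\Z,\\
\Theta_i(H)=\overline{\Theta}_i(H)=0.
\end{gathered}
\end{equation}

Let $B$ be an abelian variety which is L-equivalent to $A_a$. By Proposition \ref{invariants}, (\ref{values}) also holds for $H=H_1(B,\Z)$. Since $H^{(i)}$ has rank two and $E_i$ has no complex multiplication, the group $\on{Hom}_{\mc{H}}(\Lambda_i,H^{(i)})$ is infinite cyclic. The vanishing of $\Theta_i(H)$ says that a generator is surjective, hence is an isomorphism $\Lambda_i\cong H^{(i)}$ in $\mc{H}$. In the same way, $\overline{\Lambda}_i\cong\overline{H}^{(i)}$.

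As $\bigoplus_i H^{(i)}$ has index five in $H$, we deduce that
\[B\cong(E_1\times\dots\times E_g)/\gen{(Q_1,\dots,Q_g)}\]
for some points $Q_i\in E_i[5]$. Under this identification, $\overline{H}^{(i)}=H_1(E_i/\gen{Q_i},\Z)$. Hence $Q_i$ has order five, and $E_i/\gen{Q_i}\cong\overline{E}_i$. The group $\on{Hom}(E_i,\overline{E}_i)$ is infinite cyclic, so two isogenies $E_i\to\overline{E}_i$ of degree five agree up to sign. It follows that $\gen{Q_i}=\gen{P_i}$ for all $i$, and so $B\cong A_b$ for some $b\in(\F_5^\times)^g$.
\end{proof}

\section{Proof of Theorem \ref{second}}\label{second-sec}
In this section we describe complex abelian varieties by their lattices $H_1(-,\Z)$, and polarizations by their alternating Riemann forms; see \cite{BL}. Both examples are obtained by gluing two abelian varieties along finite subgroups, as in the construction of G. Frey and E. Kani \cite{FK}.

\begin{proof}[Proof of Theorem \ref{second}(a)]
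Let $\Lambda_1$ and $\Lambda_2$ be the lattices of two non-isogenous elliptic curves without complex multiplication, and let $e_1$ and $e_2$ be their unimodular Riemann forms. Choose an isomorphism $\psi:\Lambda_1/5\Lambda_1\to\Lambda_2/5\Lambda_2$ such that
\[e_2(\psi x,\psi x')\equiv 2e_1(x,x')\pmod 5.\]
For $c\in\F_5^\times$, let $S_c$ be the abelian surface with lattice
\[N_c:=\{(x,y)\in\Lambda_1\oplus\Lambda_2: y\equiv c\,\psi x\bmod 5\Lambda_2\}.\]
The intersection of $N_c$ with $\Lambda_i\otimes\Q$ is $5\Lambda_i$. An isomorphism of Hodge structures $N_c\to N_{c'}$ acts on each $\Lambda_i\otimes\Q$ by a rational number preserving $5\Lambda_i$, that is, by a sign. Hence it can exist only if $c'=\pm c$. In particular, $S_1\not\cong S_2$.

The Riemann form $(3e_1\oplus e_2)/5$ takes integral values on $N_1$, because $3+2\equiv0\pmod 5$. It has degree five on the elliptic curve $E\subseteq S_1$ with lattice $5\Lambda_2$. The lattice of $S_1/E[2]$ is $N_1+\frac{5}{2}\Lambda_2$, and the map $(x,y)\mapsto(x,2y)$ sends it isomorphically onto $N_2$. By Proposition \ref{quotient}, we have $\L\cdot[S_1]=\L\cdot[S_2]$.

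It remains to identify $S_2$ with the dual of $S_1$. The form $(e_1\oplus e_2)/5$ takes integral values on $N_1\times N_2$, because $1+2\cdot 2\equiv 0\pmod 5$. Each $N_c$ has index $25$ in $\Lambda_1\oplus\Lambda_2$, so this pairing has determinant $\pm 25\cdot 25/5^4=\pm1$. It is thus a perfect pairing of Hodge structures $N_1\otimes N_2\to\Z(1)$, and so $S_2\cong\widehat{S}_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}(b)]
Let $R:=\Z[\sqrt{15}]$ be the ring of integers of $\Q(\sqrt{15})$, let $\mathfrak{d}$ be its different, and let $\mathfrak{p}:=(5,\sqrt{15})$, so that $R/\mathfrak{p}=\F_5$. The fundamental unit $\varepsilon:=4+\sqrt{15}$ is totally positive, and $\varepsilon\equiv-1\pmod{\mathfrak{p}}$. In particular, every unit of $R$ is congruent to $\pm1$ modulo $\mathfrak{p}$.

On the $R$-module $\Lambda:=R\oplus\mathfrak{p}\mathfrak{d}^{-1}$, consider the alternating forms
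\[b((x,y),(x',y')):=\on{Tr}(xy'-x'y),\qquad b'(v,w):=b(\varepsilon v,w).\]
Write $\Lambda\otimes\mathbb{R}=\mathbb{R}^2\oplus\mathbb{R}^2$ according to the two real embeddings of $R$. Choose on each summand a complex structure for which $b$ is positive. This amounts to choosing two points of the upper half-plane, and gives an abelian surface $B$ with an action of $R$, polarized by $b$. Since $\varepsilon$ is totally positive, $b'$ is a polarization too. For a very general choice we have $\on{End}(B)=R$; see \cite[\S 9.2, \S 9.9]{BL}. We fix such a choice, so that $B$ is simple.

The dual lattice of $\Lambda$ is $\mathfrak{p}^{-1}\oplus\mathfrak{d}^{-1}=\mathfrak{p}^{-1}\Lambda$, for $b$ as well as for $b'$. Let
\[K:=\mathfrak{p}^{-1}\Lambda/\Lambda\cong\F_5^2,\]
which we regard as a subgroup of $B$. The form $b$ induces a non-degenerate alternating form $\beta$ on $K$, with values in $\frac15\Z/\Z$. As $\varepsilon$ acts on $K$ by $-1$, the form $b'$ induces $-\beta$.

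Let $E$ be an elliptic curve without complex multiplication, with unimodular Riemann form $e$. The form $5e$ induces a non-degenerate alternating form $\alpha$ on $E[5]$, with values in $\frac15\Z/\Z$. Choose an isomorphism $\psi:E[5]\to K$ such that $\psi^*\beta=-\alpha$, and set
\begin{align*}
G&:=\{(x,\psi x):x\in E[5]\},& J&:=(E\times B)/G,\\
G'&:=\{(2x,\psi x):x\in E[5]\},& J'&:=(E\times B)/G'.
\end{align*}
The groups $G$ and $G'$ have order $25$ inside the group $E[5]\times K$ of order $25^2$. The first is isotropic for $\alpha\oplus\beta$. The second is isotropic for $\alpha\oplus(-\beta)$, because $4\alpha-\psi^*\beta=5\alpha=0$. Hence $5e\oplus b$ defines a principal polarization on $J$, and $5e\oplus b'$ defines one on $J'$.

Both $E$ and $B$ embed in $J$ and in $J'$. In each case they are the only non-zero proper abelian subvarieties, and they meet in a group of order $25$. So neither $J$ nor $J'$ is a product of abelian varieties of smaller dimension. By \cite{OU}, both are Jacobians of smooth curves of genus three.

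The principal polarization of $J$ has degree five on $E$, and multiplication by $2$ on the first factor of $E\times B$ induces an isomorphism $J/E[2]\cong J'$. By Proposition \ref{quotient}, we have $\L\cdot[J]=\L\cdot[J']$.

Finally, suppose that $f:J\to J'$ is an isomorphism of varieties. After a translation, $f$ is a homomorphism. It restricts to $\pm1$ on $E$ and to a unit $u\in R^\times$ on $B$, and $(\pm1,u)$ carries $G$ to $G'$. This forces $2u\equiv\pm1\pmod{\mathfrak{p}}$, which is impossible because $u\equiv\pm1\pmod{\mathfrak{p}}$.
\end{proof}

\end{document}
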